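# Diffusion screens the interaction between cavity solitons in bidirectional lasers

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove a law of motion for arrays of localized structures in a bidirectional laser with strong field diffusion. It has two consequences: 1) arrays with any number of structures are stable for all time, against perturbations whose size does not depend on the diffusion; 2) their mutual repulsion changes from an inverse-distance law to an exponential one beyond a screening length. Individual structures can therefore be written and erased while the others stay in place, for a time exponentially long in their separation. On still longer times every array becomes equally spaced.

## References and links

1. I. Pérez-Arjona, V. Sánchez-Morcillo, J. Redondo, K. Staliunas, and E. Roldán, "Diffusion stabilizes cavity solitons in bidirectional lasers," arXiv:0901.3311 (2009).
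2. I. Pérez-Arjona, V. J. Sánchez-Morcillo, and E. Roldán, "Cavity solitons in bidirectional lasers," arXiv:0706.0164 (2007).
3. L. Columbo, L. Gil, and J. Tredicce, "Could cavity solitons exist in bidirectional ring lasers?" Opt. Lett. **33**, 995 (2008).
4. L. Columbo and L. Gil, "Nucleation of wave defects and formation of optical localized structures in bi-directional ring lasers," Eur. Phys. J. D (2010), doi:10.1140/epjd/e2010-00117-5.
5. B. A. Malomed and A. A. Nepomnyashchy, Phys. Rev. A **42**, 6009 (1990).
6. V. Hakim, P. Jakobsen, and Y. Pomeau, Europhys. Lett. **11**, 19 (1990).
7. M. van Hecke, C. Storm, and W. van Saarloos, Physica D **134**, 1 (1999).
8. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
9. M. Aguareles, S. J. Chapman, and T. Witelski, Physica D **239**, 348 (2010).
10. J. Carr and R. L. Pego, Commun. Pure Appl. Math. **42**, 523 (1989).
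11. F. Otto and M. G. Westdickenberg, SIAM J. Math. Anal. **46**, 720 (2014).
12. S. Alama, L. Bronsard, A. Contreras, and D. Pelinovsky, Arch. Ration. Mech. Anal. **215**, 579 (2015).
13. A. Farina, B. Sciunzi, and N. Soave, "Monotonicity and rigidity of solutions to some elliptic systems with uniform limits," arXiv:1704.06430.

## 1. Introduction

The two counterpropagating fields of a wide-aperture ring laser compete for the same gain, so the transverse plane splits into domains separated by walls. Two walls can lock and form a localized structure (LS), as found numerically in [2]. An LS is called a cavity soliton (CS) if it can be written and erased without disturbing its neighbors.

Whether this laser has CSs is disputed. It was pointed out in [3] that the LSs of [2] are not independent, because they emit traveling waves. Pérez-Arjona et al. [1] then reported simulations in which field diffusion stabilizes the LSs and makes them independent. A later study [4] concluded that the laser has no CSs even with diffusion. We know of no proof of either conclusion, and of no interaction law for these LSs.

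Several ingredients of such a law are known from other settings. Formal expansions show that weak dispersion gives an inverse-distance force between fronts of the scalar quintic Ginzburg-Landau equation [5,6]. Walls in coupled equations act as sources and sinks of waves [7]. Slow phases obey a Burgers equation that the Cole-Hopf transformation linearizes [8], which has been used formally for interacting spirals [9]. Our proof also borrows modulated wall positions from the theory of gradient systems [10], and the use of a Nash-type inequality from [11].

Here we derive the interaction law for the model of [1] at large diffusion, and prove that it holds for all time and any number of LSs. In this regime the conclusions of [1] and [4] both hold, on different time scales.

## 2. Bidirectional ring laser model

The model of [1] is

$$\partial_\tau F_1=(A-1-|F_1|^2-2|F_2|^2)F_1+(d+i)\partial_\xi^2F_1,\tag{1a}$$

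$$\partial_\tau F_2=(A-\sigma-|F_2|^2-2|F_1|^2)F_2+(d+i)\partial_\xi^2F_2,\tag{1b}$$

with pump $A>1$, loss ratio $\sigma\ge1$ and diffusion $d$. Put

$$\alpha=1/d,\quad F_j=\sqrt{A-1}\,f_j,\quad t=(A-1)\tau,\quad x=\xi\sqrt{(A-1)/d},\quad \sigma=1+(A-1)s\alpha^4 .$$

Then

$$\partial_tf_j=(1+i\alpha)\partial_x^2f_j+g_jf_j,\tag{2}$$

where $g_1=1-|f_1|^2-2|f_2|^2$ and $g_2=1-s\alpha^4-|f_2|^2-2|f_1|^2$. We take a periodic aperture of length $\Lambda\alpha^{-2}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the real scalar product of $L^2$. Sums over the two fields are understood in integrals. Define $m=\|\partial_tf\|$ and

$$\mathcal E=\int\Big[\frac{1+\alpha^2}{2}|f_x|^2+\frac{(|f_1|^2+|f_2|^2-1)^2}{4}+\frac{|f_1f_2|^2+s\alpha^4|f_2|^2}{2}\Big]dx .$$

For $\alpha=0$ there is a real wall $U(y)=(u(-y),u(y))$, with

$$u''+gu=0,\qquad g=1-u(y)^2-2u(-y)^2,\qquad u(-\infty)=0,\quad u(\infty)=1 .$$

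It satisfies $u'>0$ and $u(y)^2+u(-y)^2\le1$, and it is unique up to translation [12,13]. Linearization at the end states shows that $u\asymp e^{y}$ and $u'/u\to1$ as $y\to-\infty$, and that $1-u$ and $u'$ are $O(e^{-y})$ as $y\to\infty$. Set $\beta=u'/u$, $I_0=\int_{-\infty}^yu^2$ and $I_1=\int_{-\infty}^yu'^2$. The wall determines two pure numbers,

$$\kappa=I_1(\infty),\qquad \Gamma=\frac12+2\int I_0\,\beta\Big(\frac{I_1}{u^2}-\beta\Big)dy .\tag{3}$$

Lemma 1 below shows that $\Gamma>0$. For $\ell>0$ define $\zeta(\ell)>\kappa$ and $P(\ell)$ by

$$\zeta\tanh\frac{\zeta\ell}{2}=\kappa,\qquad P(\ell)=\zeta^2-\kappa^2=\frac{\kappa^2}{\sinh^2(\zeta\ell/2)} .\tag{4}$$

Then $P'<0$. Also $P\sim2\kappa/\ell$ as $\ell\to0$, and $P\sim4\kappa^2e^{-\kappa\ell}$ as $\ell\to\infty$.

An *array* of $N$ LSs has walls $x_1<\dots<x_{2N}$, indexed cyclically. In the domain $(x_k,x_{k+1})$ the field $f_2$ dominates for odd $k$ (an LS), and $f_1$ dominates for even $k$ (a gap). The *cell* of $x_k$ extends to the midpoints of the two adjacent domains. We denote by $\mathcal U$ the real field that equals, on each cell, the suitably oriented wall centered at $x_k$.

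## 3. Analytical results

In the variables $X=\alpha^2x$ and $S=\alpha^6t$, with $\ell_k=X_{k+1}-X_k$, the law of motion is

$$2\kappa\frac{dX_k}{dS}=\Pi_{k-1}-\Pi_k,\qquad \Pi_k=\begin{cases}\Gamma P(\ell_k)-s/2,&k\text{ odd},\\ \Gamma P(\ell_k),&k\text{ even}.\end{cases}\tag{5}$$

**Theorem 1.** *Fix $N\ge1$, $s\ge0$ and $\Lambda,\ell_{\min},E>0$. There are positive constants $\delta,m_0,C,d_0$ with the following property. Let $d\ge d_0$, and let the initial field lie in $H^2$ and satisfy*

$$\big\|(|f_1|,|f_2|)-\mathcal U\big\|_\infty\le\delta,\qquad \mathcal E\le E,\qquad m\le m_0\tag{6}$$

*for an array whose domains are longer than $\ell_{\min}\alpha^{-2}$. Then the solution of (2) exists for all $t\ge0$ and has walls $x_k(t)$ such that:*

*(i) $\|(|f_1|,|f_2|)-\mathcal U\|_\infty\le\min\{\delta,\,C(\alpha^{1/2}+t^{-1/4})\}$, and each wall moves by at most $C$ in any time interval of length $\alpha^{-4}$.*

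*(ii) Let $X_k(S)$ solve (5) from the initial array. As $d\to\infty$, uniformly in the data and in $S\ge0$,*

$$\alpha^2(x_{k+1}-x_k)=\ell_k(S)+o(1),\qquad \alpha^2x_k=X_k(S)+(1+S)\,o(1).$$

*(iii) As $S\to\infty$, the $\ell_k(S)$ converge to the unique array of equal widths $\lambda$ and equal gaps $\ell$ with $P(\lambda)-P(\ell)=s/(2\Gamma)$ and $N(\lambda+\ell)=\Lambda$.*

For large enough $E$, conditions (6) hold in an $H^2$ ball around the smoothed profile $\mathcal U$, with radius independent of $d$. They also allow slow phase modulations of total size $O(d)$.

By (5), an LS with center $X_c$, width $\lambda$ and adjacent gaps $\ell_\pm$ obeys

$$\frac{dX_c}{dS}=\frac{\Gamma}{4\kappa}\big[P(\ell_-)-P(\ell_+)\big],\qquad 2\kappa\frac{d\lambda}{dS}=2\Gamma P(\lambda)-s-\Gamma\big[P(\ell_-)+P(\ell_+)\big].\tag{7}$$

For $s>0$, an isolated LS therefore selects the width

$$\lambda_*=\frac{2}{\zeta_*}\operatorname{artanh}\frac{\kappa}{\zeta_*},\qquad \zeta_*^2=\kappa^2+\frac{s}{2\Gamma}.$$

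In the isotropic cavity, $s=0$, arrays are still stable. Their width is then $\Lambda/2N$, so it is set by the aperture.

Next we consider addressing. A *program* is a finite list of times $S>0$ at each of which one LS is written or erased, with at least one LS always present. The *nominal center* of an LS is its center at the start or when written.

**Theorem 2.** *Let $s>0$, $r>0$ and $\bar\lambda\ge\lambda_*$. Take initial data as in Theorem 1, and a program such that*

- *all initial and written widths are at most $\bar\lambda$;*
- *nominal centers of coexisting LSs, including periodic images, are at least $r+\bar\lambda+1$ apart;*
- *all operations occur before $S_r=2\kappa/(\Gamma P(r))$.*

*For large $d$, each operation can be performed by an instantaneous pulse supported within scaled distance $r/4$ of the LS concerned. An LS that has center $X_0$ and width $\lambda_0$ at its creation time $S_0$ then satisfies*

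$$|X_c(S)-X_0|\le\frac{\Gamma P(r)}{4\kappa}(S-S_0)+o(1),$$

$$|\lambda(S)-\lambda_*|\le e^{-\omega(S-S_0)}|\lambda_0-\lambda_*|+\frac{\Gamma P(r)}{\kappa\omega}+o(1),$$

*for $S\le S_r$ and until it is erased, whatever is done to the other LSs. Here $o(1)\to0$ as $d\to\infty$, and $\omega=(\Gamma/\kappa)\inf_{(0,\bar\lambda]}|P'|>0$ does not depend on $r$.*

A written LS thus settles in a time independent of $r$. The cross-talk is $O(e^{-\kappa r})$, and the storage time $S_r$ grows as $e^{\kappa r}$. This is the independence reported in [1]. By Theorem 1(iii), however, the gaps eventually equalize, so strict independence fails, in agreement with [4].

In the units of (1) the screening length is $d^{5/2}/(\kappa\sqrt{A-1})$. Its growth with $d$ is consistent with the renewed interaction seen in [1] when $d$ is too large. Lemma 6 shows that each wall is a source and that each domain has a sink at its center. The mean phase rotation rate in a domain is asymptotic to $(A-1)\zeta^2/d^3$. This is the large-$d$ law for the quantity plotted in Fig. 4 of [1].

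## 4. Origin of the stabilization: proofs

### 4.1 The single wall

**Lemma 1.** $\Gamma\ge1/4$.

*Proof.* We first show that $\beta$ is nonincreasing. Let a tilde denote $y\to-y$, and put $\rho=u^2$ and $n=1-\rho-\tilde\rho\ge0$. Then $g=n-\tilde\rho\ge-1$ and $\beta'=-g-\beta^2\le1-\beta^2$. Hence $\beta\le1$, since otherwise $\beta$ would blow up backward. The first integral of the wall equations is

$$\rho\beta^2+\tilde\rho\tilde\beta^2=n^2/2+\rho\tilde\rho .\tag{8}$$

It gives $n''=2n-3n^2-6\rho\tilde\rho$. Moreover,

$$(\rho\tilde\rho)''\ge\rho\tilde\rho\,(\ln\rho\tilde\rho)''=-2\rho\tilde\rho\,(g+\tilde g+\beta^2+\tilde\beta^2)\ge-(6n+2)\rho\tilde\rho .$$

So $\Delta=n-\rho\tilde\rho$, which vanishes at $\pm\infty$, obeys $-\Delta''+2\Delta\ge3n^2+(2-6n)\rho\tilde\rho$. At a negative minimum the left side is negative, while the right side is positive because $n<\rho\tilde\rho\le1/4$. Thus $n\ge\rho\tilde\rho$.

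At a zero of $\beta'$ we have $\beta^2=\tilde\rho-n$. Hence $n<\tilde\rho$ and $\beta^2\le\tilde\rho(1-\rho)=\tilde\rho(\tilde\rho+n)<2\tilde\rho^2$. Also (8) gives $\tilde\rho\tilde\beta^2\ge\rho n$, so $\tilde\beta\ge\rho$. At that point, therefore,

$$\beta''=-g'=2\rho\beta-4\tilde\rho\tilde\beta\le2\rho(\beta-2\tilde\rho)<0 .$$

If $\beta'$ were positive somewhere, it would consequently be positive everywhere to the left. This contradicts $\beta\le1=\beta(-\infty)$.

Monotonicity of $\beta$ gives $I_0\beta\le u^2/2$, so $2\int I_0\beta^2\le1/2$. The Cauchy-Schwarz inequality gives $I_0I_1\ge u^4/4$, so $2\int I_0I_1\beta/u^2\ge1/4$. Insert both bounds in (3). ∎

Let $\mathcal N_\alpha$ be the right side of (2) with $s=0$, and let $L=D\mathcal N_0(U)$. With $\gamma_{11}=\gamma_{22}=1$ and $\gamma_{12}=\gamma_{21}=2$, define

$$Q_f(z)=\int\Big[\sum_j\big(|z_j'|^2-g_j|z_j|^2\big)+2\sum_{j,l}\gamma_{jl}\operatorname{Re}(\bar f_jz_j)\operatorname{Re}(\bar f_lz_l)\Big].$$

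In $Q_U$ we take $s=0$. Write $\|\cdot\|_\nu$ and $\|\cdot\|_{2,\nu}$ for the $L^2(\mathbb R)$ and $H^2(\mathbb R)$ norms of a function multiplied by $e^{-\nu\sqrt{1+y^2}}$.

**Lemma 2.** *The following hold with absolute constants.*

*(a) On any sufficiently long cell, if $\operatorname{Im}z_j=0$ on the half where $U_j$ dominates, then $Q_U(z)\ge c\|z\|_{H^1}^2-C\langle z,U'\rangle^2$.*

*(b) For a small fixed $\nu\in(0,1/4)$ and compactly supported $z$,*

$$\|z\|_{2,\nu}\le C\big(\|Lz\|_\nu+|\langle z,U'\rangle|+|\operatorname{Im}z(0)|\big).$$

*Proof.* For $\operatorname{Re}z_j=U_j'\mu_j$ and $\operatorname{Im}z_j=U_j\phi_j$,

$$Q_U(z)=\int\Big[\sum_jU_j'^2\mu_j'^2+4U_1U_2|U_1'U_2'|(\mu_1-\mu_2)^2+\sum_jU_j^2\phi_j'^2\Big].$$

Under the restriction in (a), the essential spectrum starts at $1$ and the kernel is spanned by $U'$ (cf. [12]). This proves (a) on the line. A slowly varying partition of unity transfers it to long cells, since near their ends the potential is positive on the allowed components.

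The same spectral gap gives (b) for the real part when $\nu=0$, and hence for small $\nu$ by perturbation. For the imaginary part, $h=\operatorname{Im}(Lz)_2$ satisfies $u^2\phi_2'=\int_{-\infty}^yuh$. Integrating from $0$ expresses $u(\phi_2-\phi_2(0))$ as an integral of $h(y')$. Up to a constant, the kernel is bounded by $e^{-|y-y'|}$ for $y,y'\le0$, by $(1+y)e^{y'}$ for $y'\le0\le y$, and by $y-y'$ for $0\le y'\le y$. It vanishes otherwise. Young's inequality gives the weighted bound, and the equation then bounds the derivatives. The first component is symmetric. ∎

### 4.2 Shape of the field

Put $w=\partial_tf$ and $\epsilon=\alpha+m$. In Sections 4.2–4.5 we assume:

**(H)** The moduli of $f$ are within $\delta$ of an array whose domains are at least $\ell_0\alpha^{-2}$ long. Also $\mathcal E\le E'$, and $\epsilon$ is small.

Here $\delta$ is a small absolute constant. The symbols $\lesssim$, $O$ and $o$ (as $\epsilon\to0$) may depend on $N,s,\Lambda,\ell_0,E'$, except that $O(\delta)$ has an absolute constant. Solutions are smooth for $t>0$.

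On the cell of $x_k$, let $\theta_j$ be the phase of $f_j$ on the half where $f_j$ dominates. On the other half, freeze $\theta_j$ at its value at $x_k$. Put $G_j=e^{-i\theta_j}f_j$. The *local profile* $p$ has components $e^{-i\theta_j(x_k)}f_j(x_k+y)$, $y\in\mathbb R$, ordered as in $U$.

For each field, let $J=\operatorname{Im}(\bar ff_x)$ and $K=J+\alpha\operatorname{Re}(\bar ff_x)$. Equation (2) gives the exact balance

$$K_x=\alpha|f_x|^2+\operatorname{Im}(\bar fw).\tag{9}$$

**Lemma 3.** *The walls can be shifted by $O(\delta)$, in a locally unique and smooth way, so that $\langle p,U'\rangle=0$ at each wall. Then $\|J\|_\infty+\|G-\mathcal U\|_{H^1}\lesssim\epsilon^{1/2}$, with the last norm taken cell by cell.*

*Proof.* By (2), $f$ is bounded in $C^1$. Since $\|K\|\lesssim1$, on any interval of length $1/\epsilon$ the function $K$ takes a value $O(\epsilon^{1/2})$. By (9), its oscillation there is also $O(\epsilon^{1/2})$. This bounds $J$.

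Phase gradients are thus $O(\epsilon^{1/2})$ wherever $|f_j|\ge\delta$. It follows that $|G_j-\mathcal U_j|\le5\delta+o(1)$, and that the same bound holds for $p-U$ on

$$|y|\le Y:=(5/\nu)\ln(1/\epsilon).$$

As a function of $x_k$, the product $\langle p,U'\rangle$ is then $O(\delta)$ and has derivative $2\kappa+O(\delta)$. This gives the shift.

Now test $f_{xx}+g_jf=w-i\alpha f_{xx}$ against $e^{i\theta}(G-\mathcal U)$, integrating both second derivatives by parts. Subtract the wall equation tested against $G-\mathcal U$. The contributions from the cell ends cancel up to exponentially small terms, and we obtain

$$\sum_{\rm cells}Q_U(G-\mathcal U)\le O(\delta)\|G-\mathcal U\|^2+C\big(\|\theta_x^2\|+\epsilon\big)\|G-\mathcal U\|_{H^1}+O(e^{-c/\alpha^2}).$$

Here $\|\theta_x^2\|\le\|\theta_x\|_\infty\|\theta_x\|\lesssim\epsilon^{1/2}$. On each cell $\langle G-\mathcal U,U'\rangle=O(\epsilon^{1/2})$, because $|G-p|\lesssim\epsilon^{1/2}|y|$. Lemma 2(a) finishes the proof. ∎

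From now on the walls are those given by Lemma 3.

### 4.3 Force on a wall

Define $\eta_j=\operatorname{Im}(w_j/f_j)$ on the closed domains where $f_j$ dominates. Interpolate it linearly across the other domains, which we call *minor* for $f_j$. Put

$$z_j=w_j-i\eta_jf_j,\quad \mathcal D=\|\eta_x\|^2+\|z\|_{H^1}^2,\quad \varrho=(\mathcal D+m^4+\alpha^8)^{1/2},\quad b=\|\eta\|_\infty .$$

On dominant domains $z_j/f_j$ is real. On minor domains $\|f_j\|\lesssim1$ and $\|\partial_x\eta_j\|\lesssim\alpha b$. Sobolev's inequality gives $b^2\lesssim m\varrho+\alpha^2m^2$. Hence

$$b^2\lesssim\epsilon\varrho,\qquad b\lesssim\varrho^{3/4},\qquad\alpha\le\varrho^{1/4},\qquad\epsilon^4\lesssim\varrho .\tag{10}$$

Let $w^\circ$ be $w_j-i\eta_j(x_k)f_j$, translated and rotated as in $p$. Then $\|w^\circ\|_\nu\lesssim\varrho$. Put $a_k=\langle w^\circ,U'\rangle$. Let $\eta_k^+$ and $\eta_k^-$ be the values at $x_k$ of $\eta$ for the fields that dominate on the right and on the left.

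**Lemma 4.**

$$(2\kappa+o(1))\,\dot x_k=-a_k=\alpha\Gamma(\eta_k^+-\eta_k^-)+(-1)^{k+1}s\alpha^4/2+O(\epsilon\varrho).\tag{11}$$

*Proof.* We have $p_t=w^\circ+\dot x_k(p_y-i\theta_x(x_k)p)$. Differentiating $\langle p,U'\rangle=0$ gives the first equality.

For the second we must cancel forces of order $\alpha^2$. We do so by comparing $p$ with its mirror image $\mathcal Rp(y)=(p_2(-y),p_1(-y))$. Note that $\mathcal R$ commutes with $\mathcal N_\alpha$. Define

$$\vartheta=\int_0^y\Big(\frac{I_1}{u^2}-\beta\Big),\qquad v=u\vartheta,\qquad \Psi=u'(1+\vartheta)+2u\int_y^\infty\beta\vartheta' .$$

Using $(u^2\vartheta')'=gu^2$ and $\beta'=-g-\beta^2$, one finds

$$v''+gv=-u'',\qquad\Psi''+g\Psi=u'''-g'v,\qquad\int(u\Psi-u'v)=\Gamma .\tag{12}$$

Also $v=O(1+|y|)$ and $\Psi=O((1+|y|)e^{-|y|})$. Put $\mathbf v=(v(-y),v(y))$ and $\boldsymbol\Psi=(-\Psi(-y),\Psi(y))$.

Let $\chi$ be an even cutoff, equal to $1$ on $|y|\le Y-1$ and to $0$ on $|y|\ge Y$. Set

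$$\hat p=U+\chi(p-U),\quad p_0=U+i\alpha\chi\mathbf v,\quad\Xi=U'+i\alpha\boldsymbol\Psi,\quad Z=\hat p-\mathcal R\hat p,\quad h=\mathcal N_\alpha(\hat p).$$

Then $\mathcal Rp_0=p_0$ and $\mathcal R\Xi=-\Xi$. Both $\hat p$ and $p_0$ are uniformly within $o(1)$ of $U$.

Up to an error $O(e^{-\nu Y})=O(\epsilon^5)$ in $\|\cdot\|_\nu$, the function $h$ is the local profile of $w+(0,s\alpha^4f_2)$. Thus $\|h\|_\nu\lesssim\min\{\epsilon,b+\varrho\}$. By (10),

$$(\alpha^2+\|h\|_\nu)(b+\|h\|_\nu)\lesssim\epsilon\varrho .\tag{13}$$

The first identity in (12) gives $\|\mathcal N_\alpha(p_0)\|_\nu\lesssim\alpha^2+\epsilon^5$. Apply Lemma 2(b) to $\hat p-p_0$ and to $Z$, absorbing the $o(1)$ perturbation of $L$. This yields

$$\|\hat p-p_0\|_{2,\nu}\lesssim\alpha^2+\|h\|_\nu+\epsilon^5,\qquad\|Z\|_{2,\nu}\lesssim\|h\|_\nu+\epsilon^5 .$$

Next expand $\langle D\mathcal N_\alpha(p_0)Z,\Xi\rangle$ in $\alpha$. The term of order zero is $\langle LZ,U'\rangle=0$. The term of order one is

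$$\alpha\sum_j\int\operatorname{Im}Z_j\,\big(\boldsymbol\Psi_j''+g_j\boldsymbol\Psi_j-U_j'''+g_j'\mathbf v_j\big),$$

with $g_j$ evaluated at $U$, and it vanishes by (12). The remainder is $O(\alpha^2+\epsilon^5)\|Z\|_{2,\nu}$. Taylor expansion about $p_0$ and (13) now give

$$2\langle h,\Xi\rangle=\langle\mathcal N_\alpha(\hat p)-\mathcal N_\alpha(\mathcal R\hat p),\Xi\rangle=O(\epsilon\varrho).$$

It remains to evaluate $\langle h,\Xi\rangle$. Up to $O(\epsilon\varrho)$, the part $w^\circ$ contributes $a_k$. The parts $i\eta_j(x_k)p_j$ contribute $\alpha\Gamma(\eta_k^+-\eta_k^-)$, by (12) and (13). The anisotropy contributes $(-1)^{k+1}s\alpha^4/2$, because $\int uu'=1/2$. ∎

### 4.4 Dissipation

**Lemma 5.**

$$\frac{d}{dt}m^2+c\varrho^2\lesssim\alpha^8,\qquad\frac{d\mathcal E}{dt}\lesssim\alpha(\varrho^{3/4}+\varrho),\qquad|\dot x_k|\lesssim\alpha\varrho^{3/4}+\epsilon\varrho .$$

*Proof.* The last bound follows from (10) and (11).

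For the first, (9) gives

$$m^2=\langle z,w\rangle+\int\eta\operatorname{Im}(\bar fw)=\langle z,w\rangle-\int\big(K\eta_x+\alpha\eta|f_x|^2\big)\lesssim\mathcal D^{1/2}+\alpha\varrho^{3/4}.$$

By Young's inequality we obtain the Nash-type bound

$$\varrho^2\lesssim\mathcal D+\alpha^8 .\tag{14}$$

Differentiating (2) in time gives $\tfrac12\,dm^2/dt=-Q_f(w)$. Insert $w=i\eta f+z$, integrate by parts, and use (2). The result is the identity

$$Q_f(w)=Q_f(z)+\int\Big[|f|^2\eta_x^2+\eta^2\operatorname{Re}(\bar fz)+2\alpha J\eta\eta_x+2\eta_x\operatorname{Im}(\bar fz_x-\bar f_xz)-2\alpha\eta\operatorname{Re}(f_{xx}\bar z)\Big].$$

The last four terms are estimated as follows.

- The term in $\eta^2$ is $O(bm\varrho)$ on dominant domains and $O(b^2\varrho)$ on minor ones. Both are $o(\varrho^2)$.
- The term in $J$ is $O(\alpha b\varrho)$, since $\|J\|\lesssim1$.
- On dominant domains $\operatorname{Im}(\bar fz_x-\bar f_xz)=2Jz/f$, so the next term is $o(\varrho^2)$ there. On minor domains it is $O(\alpha b\varrho)$.
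- The final term is $O(\alpha\varrho^2+\alpha b\varrho)$, after one integration by parts.

To bound $Q_f(z)$, put $\hat z=e^{-i\theta}z$. It is real on dominant halves, so $|z_x|\ge|\hat z_x|$ and Lemma 2(a) applies to $\hat z$. By Lemma 3, the coefficients of $Q_f$ in this gauge are within $o(1)$ of those of $Q_U$, and $\langle\hat z,U'\rangle=a_k+o(\varrho)$ on each cell. Lemma 4 gives $|a_k|\lesssim\alpha b+\alpha^4+\epsilon\varrho$. Altogether,

$$Q_f(w)\ge c\,\mathcal D-o(\varrho^2)-C(\alpha b\varrho+\alpha^2b^2+\alpha^8).$$

Since $b\lesssim\varrho^{3/4}$, Young's inequality and (14) give the first bound.

Finally, (2) yields $d\mathcal E/dt=-m^2-\alpha\int g_j\operatorname{Im}(\bar f_jw_j)$. For each field, $\operatorname{Im}(\bar fw)=\eta|f|^2+\operatorname{Im}(\bar fz)$. The second part is supported in minor domains and contributes $O(\varrho)$ to the integral. For the first part use

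$$g_j|f|^2=\operatorname{Re}(\bar fw)+|f_x|^2-\partial_x\operatorname{Re}[(1+i\alpha)\bar ff_x],\qquad \operatorname{Re}(\bar fw)=\operatorname{Re}(\bar fz).$$

It contributes $O(b+\varrho)$. ∎

Suppose that (H) has held since $t=0$. Since $\varrho^2\ge m^4$, Lemma 5 gives

$$m\le\max\{m(0),C\alpha^2\},\qquad m^2\lesssim\alpha^4+(1+t)^{-1}.\tag{15}$$

It also gives $\int_0^1\varrho^2\lesssim1$, and $\int_t^{2t}\varrho^2\lesssim1/t$ for $1\le t\le\alpha^{-4}$. For $t\ge\alpha^{-4}$ it gives $\int_t^{t+\alpha^{-4}}\varrho^2\lesssim\alpha^4$. Hölder's inequality and summation over dyadic intervals then yield

$$\mathcal E(t)\le\mathcal E(0)+C\alpha(1+t^{1/4})\quad(t\le\alpha^{-4}),\qquad\int_t^{t+\alpha^{-4}}|\dot x_k|\lesssim1\quad(t\ge0).\tag{16}$$

### 4.5 The emitted waves

Put $T=\alpha^4t$. In each domain let $\Phi=\alpha\theta$ for the dominant field.

**Lemma 6.** *Take a sequence of solutions with $\alpha\to0$ that satisfy (H) from $t=0$. Consider windows of fixed length in $T$ that stay away from $T=0$, translated to a common interval. Along a subsequence, each domain converges to a fixed interval $(X^-,X^+)$. Up to an additive constant, $\Phi$ converges uniformly to a solution of*

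$$\Phi_T=\Phi_{XX}-\Phi_X^2,\qquad\Phi_X(X^\mp)=\pm\kappa .\tag{17}$$

*At each time, $\mathcal E\to4N\kappa+\frac12\sum_k\int\Phi_X^2\,dX$. Solutions of (17) have two further properties.*

*(a) At later times, $\|\Phi_X\|_{L^2}$ is bounded in terms of its initial value, $\ell_0$ and $\Lambda$.*

*(b) If a solution exists for all $T\le0$ with $\|\Phi_X\|_{L^2}$ bounded, then*

$$\Phi=-\zeta^2T-\ln\cosh\Big[\zeta\Big(X-\frac{X^-+X^+}{2}\Big)\Big]+{\rm const},\qquad\zeta=\zeta(X^+-X^-).$$

*Proof.* By (16), the scaled walls move by $O(\alpha^2)$ during a window. By (15), $m\lesssim\alpha^2$. Thus $\Phi_X$ and $\Phi_T$ are bounded in $L^2(dX)$ at each time, so $\Phi$ is equicontinuous and a subsequence converges uniformly.

By (9), $K/\alpha$ has bounded variation, and it is bounded in $L^2(dX)$. On dominant domains $K/\alpha=|f|^2\Phi_X+\operatorname{Re}(\bar ff_x)$, where the last term tends to zero in $L^2(dX)$. So $\Phi_X$ converges strongly in $L^2$ at each time. Together with Lemma 3 and the wall energy $2\kappa$, this gives the limit of $\mathcal E$.

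Divide (9) by $\alpha$ and test it with a function $\chi(X,T)$ supported near the closed domain. On the minor side, $\int|K/\alpha|\,dX\lesssim\alpha$ and $\alpha^{-1}\int|fw|\,dx\lesssim\alpha$. By Lemma 3, each wall contributes $\kappa$ to $\int|f_x|^2dx$ for this field. The limit, in the sense of distributions in $T$, is

$$-\int\Phi_X\chi_X=\kappa\,[\chi(X^-)+\chi(X^+)]+\int(\Phi_X^2+\Phi_T)\chi .$$

This is the weak form of (17).

The function $\psi=e^{-\Phi}$ solves $\psi_T=\psi_{XX}$ with $\psi_X(X^\mp)=\mp\kappa\psi$. The ground state of this problem is the hyperbolic cosine in (b), with growth rate $\zeta^2$.

A bound on $\|\Phi_X\|_{L^2}$ places $\psi$ between two multiples of the ground state with bounded ratio. The comparison principle preserves these bounds for $e^{-\zeta^2T}\psi$. The quadratic form $\int(\psi_X^2+\zeta^2\psi^2)-\kappa[\psi(X^-)^2+\psi(X^+)^2]$, evaluated on this rescaled solution, does not increase. This proves (a).

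In (b), the ground-state coefficient is comparable to $\|\psi\|_{L^2}$ at every time. All other modes decay exponentially relative to it. Sending the initial time to $-\infty$ removes them. ∎

### 4.6 Proof of Theorem 1

*Step 1: the reduced system.* At an index where $\Pi_k$ is largest, $d\ell_k/dS\ge0$. So $\max_k\Pi_k$ does not increase. Hence $\ell_k(S)\ge2\ell_0$, where we define $\ell_0$ by $P(2\ell_0)=P(\ell_{\min})+s/(2\Gamma)$.

Two solutions of (5) with lengths at least $\ell_0$ satisfy

$$\kappa\frac{d}{dS}|X-\tilde X|^2=\sum_k(\Pi_k-\tilde\Pi_k)(\ell_k-\tilde\ell_k)\le-c\,|\ell-\tilde\ell|^2 .$$

The mean of the $X_k$ is conserved, so this proves (iii). It also shows that an error of size $\varepsilon$ in the right side of (5) changes the lengths by $O(\varepsilon)$, uniformly in $S$. The positions change by $O(\varepsilon(1+S))$.

*Step 2: the energy stays bounded.* By (16) with $E'=E+1$, there is $T_0>0$ such that $\mathcal E\le E+1$ for $T\le T_0$. Choose $E_1>E+1$ larger than the limiting energies allowed by Lemma 6(b), and by Lemma 6(a) for initial energy at most $E+1$. Choose $m_0$ so small that the lemmas apply with $E'=E_1$ whenever $m\le2m_0$ and $\alpha$ is small.

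Let $[0,t_*)$ be the maximal interval on which (H) holds with these constants. Lemma 3 and (15) keep the distance to $\mathcal U$ and the value of $m$ strictly inside their limits.

Suppose that $\mathcal E(t_*)=E_1$ along a sequence $\alpha\to0$. If $\alpha^4t_*$ is bounded, apply Lemma 6(a) on windows that start in $(T_0/2,T_0)$ and end at $t_*$. If $\alpha^4t_*\to\infty$, apply Lemma 6(b) on increasingly long windows that end at $t_*$. Either case contradicts the choice of $E_1$.

*Step 3: the walls follow (5).* Take any sequence of intervals $[t,t+\alpha^{-4}]\subset[0,t_*)$ with $\alpha\to0$ and $\alpha^4t\to\infty$. By Lemma 6(b), $\Phi$ changes by $-\zeta(\ell_k)^2+o(1)$ in domain $k$ over such an interval.

Along a wall, $d\theta/dt=\eta+\theta_x\dot x_k$. By (16), $\alpha\int\eta_k^\pm dt$ therefore equals the corresponding change of $\Phi$ up to $o(1)$. Also $\int\epsilon\varrho\,dt\lesssim\alpha$. Integrating (11) gives

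$$2\kappa\,\big[x_k(t+\alpha^{-4})-x_k(t)\big]=\Pi_{k-1}-\Pi_k+o(1).$$

Since the sequence was arbitrary, for every $\varepsilon>0$ there is $T_\varepsilon$ such that the error is below $\varepsilon$ whenever $\alpha^4t\ge T_\varepsilon$ and $\alpha$ is small. The scaled walls thus follow Euler's scheme for (5), with step $\alpha^2$ and error $\varepsilon$ in the right side. Before $T_\varepsilon$ they move by only $O(\alpha^2(1+T_\varepsilon))$.

Step 1 now gives (ii) on $[0,t_*)$. In particular, no length reaches $\ell_0$. Since a bounded solution of (2) can be continued, $t_*=\infty$. Part (i) follows from Lemma 3, (15) and (16). ∎

### 4.7 Proof of Theorem 2

*The pulses.* Just before an operation, $m\lesssim\alpha^2$ and $\mathcal E$ is bounded. Inside a gap, at a fixed scaled distance from its walls, write $f_1=Re^{i\varphi}$. By Lemma 3 and (2), $R-1$ and $f_2$ tend to zero in $H^2$ there. Also $\|\varphi_x\|$ is bounded, while $\|\varphi_x\|_\infty$ and $\|\varphi_{xx}\|$ tend to zero.

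To write an LS, let $V$ be the real two-wall profile with the desired center and width, smoothly cut off to $(1,0)$ at scaled distance $r/4$. Replace $f$ by

$$(V_1f_1,\ f_2+V_2).$$

Since $V$ solves the real wall equations up to exponentially small terms, the new residual $m$ is $o(1)$.

To erase an LS, let $\chi(X)$ be a smooth cutoff equal to $1$ within distance $r/8$ of it and to $0$ beyond $r/4$. On each ramp of $\chi$, choose the branch of $\varphi$ with $|\varphi|\lesssim\alpha^{-1}$. Replace $f$ by

$$\Big([1+(1-\chi)(R-1)]\,e^{i(1-\chi)\varphi},\ (1-\chi)f_2\Big),$$

understood as $(1,0)$ where $\chi=1$. Since $\chi_x=O(\alpha^2)$ and $\chi_{xx}=O(\alpha^4)$, the new phase obeys the same bounds as $\varphi$. Again $m=o(1)$.

In both cases the energy stays bounded, and the moduli are within $o(1)$ of the new array, whose other walls are unchanged. Theorem 1 therefore applies after each pulse. The same is true of any other pulse that produces this array and satisfies (6).

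*The estimates.* It remains to analyze (7). Widths never exceed $\bar\lambda$, because $d\lambda/dS<0$ when $\lambda\ge\lambda_*$. As long as all gaps are at least $r$,

$$\Big|\frac{dX_c}{dS}\Big|<\frac{\Gamma P(r)}{4\kappa},\qquad\frac{d}{dS}|\lambda-\lambda_*|\le-\omega|\lambda-\lambda_*|+\frac{\Gamma P(r)}{\kappa}.$$

Up to time $S_r$, each center therefore moves by less than $1/2$. The spacing of the nominal centers then keeps all gaps above $r$, so these inequalities hold throughout. Integrating them and applying Theorem 1(ii) between pulses proves the theorem. ∎

## 5. Conclusions

For strong diffusion, arrays of LSs in the bidirectional laser are stable for all time and follow the explicit law (5). The waves emitted by the walls produce a repulsion that both fixes the width of each LS and couples neighboring LSs. Because this repulsion is screened exponentially, well-separated LSs act as independently addressable CSs for exponentially long times, although the array ultimately becomes periodic.

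The results concern a uniform pump, a periodic aperture, and anisotropy $\sigma-1$ of order $d^{-4}$. The threshold $d_0$ depends on the array and the aperture, and we have not estimated it. A proof for the moderate values of $d$ simulated in [1] remains open.
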